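\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\C}{\mathcal C}
\renewcommand{\S}{\mathcal S}
\newcommand{\I}{\mathcal I}
\renewcommand{\P}{\mathcal P}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\cust}{\mathrm{cust}}
\newcommand{\ad}{\mathrm{ad}}

\title{Pairwise Revenues in Sequential Matching Markets:\\ The Threshold $1/2$ and How Logit Markets Beat It}
\author{Claude}
\date{Autonomous unpublished manuscript}

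\begin{document}
\maketitle

\begin{abstract}
We study assortment optimization in sequential two-sided matching markets when the revenue of a match depends on both partners. Torrico, Carvalho and Lodi left this setting open. Three later works on multinomial-logit (MNL) preferences all stopped at the approximation factor $1/2$. We show that this factor is optimal for the general constrained problem, but not for the model that those works share. First, for unconstrained markets with arbitrary MNL preferences on both sides, we give a $0.505$-approximation algorithm. Second, when the platform may filter the requests that suppliers see, we compute static assortments that earn $0.5005$ times the revenue of the best adaptive policy. A factor above $1/2$ remains possible when customers' assortments have limited size. Third, for general constraints given by an optimization oracle, we prove that the approximation threshold is exactly $1/2$. The hardness holds even with MNL models on both sides and in the small probability regime, where supplier-dependent revenues can be optimized almost exactly. Our algorithms let each supplier switch at random between two states, and they reconcile these switches on the customers' side with a loss of second order.
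\end{abstract}

\section{Introduction}

Platforms for freelance work, lodging and carpooling do not assign partners to their users. They decide which profiles each user sees, and a transaction takes place only when two users pick each other. \citet{ashlagi} modeled this as a two-step process in which customers choose from assortments and suppliers then choose among the requests they received. \citet{tcl} settled the general version of this model when the revenue of a match depends only on the supplier. The objective is then governed by monotone submodular functions, and the optimal approximation factor is $1-1/e$.

The value of a contract, however, usually depends on both parties. In that case a cheap request can displace a valuable one, and both monotonicity and submodularity are lost. \citet{tcl} asked what can be guaranteed in this setting. For logit preferences, \citet{nst}, \citet{ae} and \citet{eh} all arrived at the factor $1/2$, and all three analyses are tight. Our goal is to find out whether $1/2$ is a limit of these methods or of the problem itself. The answer depends on the constraints placed on the customers' assortments.

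\subsection{Problem Formulation}

The market has a set $\C$ of $n$ customers and a set $\S$ of $m$ suppliers. A match between $i\in\C$ and $j\in\S$ yields a revenue $r_{i,j}\ge0$.

\paragraph{Choice Preferences.} Customer $i$ has a family $\I_i\subseteq2^\S$ of feasible assortments. When shown $S\in\I_i$, she picks $j\in S$ with probability $\phi_i(j,S)$ and otherwise leaves. Suppliers follow MNL models: when shown $T\subseteq\C$, supplier $j$ picks $i\in T$ with probability $w_{j,i}/(1+\sum_{k\in T}w_{j,k})$, where $w_{j,i}\ge0$.

\paragraph{Matching Process.} Each customer is shown one assortment and chooses independently. The customers who picked $j$ form the \emph{backlog} of $j$. Each supplier then chooses from a subset of its backlog, and this choice creates a match.

\paragraph{Optimization Problem.} The platform maximizes its expected revenue. Three versions have been studied.
\begin{itemize}
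\item \emph{Inclusive.} All assortments are fixed in advance and each supplier sees its entire backlog. This is the model of \citet{ashlagi} and \citet{tcl}.
\item \emph{Customized.} All assortments are fixed in advance, but the platform may hide part of each backlog \citep{nst}.
\item \emph{Adaptive.} The platform may also serve the customers one by one, selecting the next customer and her assortment after seeing the earlier choices \citep{ae}.
\end{itemize}
The optimal values satisfy $\OPT^\inc\le\OPT^\cust\le\OPT^\ad$. Guarantees of randomized algorithms are in expectation.

\subsubsection*{Our Main Assumptions}

We consider two classes of instances. In a \emph{logit market}, $\I_i=2^\S$ and $\phi_i(j,S)=v_{i,j}/(1+\sum_{k\in S}v_{i,k})$ for arbitrary weights $v_{i,j}\ge0$. The second class is much larger.

\begin{assumption}[General Customers]\label{as:general}
For each $i\in\C$, the family $\I_i$ is closed under taking subsets, and $\phi_i(j,S)$ does not increase when suppliers are added to a set $S\ni j$. Given any $\theta\in\mathbb R_+^\S$, a maximizer of $\sum_{j\in S}\theta_j\phi_i(j,S)$ over $\I_i$ can be found in polynomial time.
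\end{assumption}

\paragraph{Notation.} We write $y^+=\max\{y,0\}$ for scalars, and
\[
u_{i,j}=\frac{v_{i,j}}{1+v_{i,j}},\qquad \omega_{i,j}=\frac{w_{j,i}}{1+w_{j,i}}.
\]
These are the largest probabilities with which $i$ can pick $j$ and $j$ can pick $i$, respectively. When a supplier is fixed, we drop the index $j$. In a logit market we discard the pairs with $v_{i,j}w_{j,i}=0$, since they never match and do not affect the supplier.

\subsection{Our Contributions and Results}

Table~\ref{tab} compares our results with earlier work.

\begin{table}[ht]
\centering\small
\caption{Approximation factors for pairwise revenues and MNL suppliers.}\label{tab}
\begin{tabular}{lcccc}
\toprule
&\multicolumn{3}{c}{MNL customers}&General customers\\
\cmidrule(lr){2-4}
&Inclusive&Adaptive&Size limits&\\
\midrule
\citet{nst}&$1/2$&--&--&--\\
\citet{ae}&--&$1/2-\epsilon$&--&--\\
\citet{eh}&$1/2$&$1/2$&$1/2$&--\\
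This work&$0.505$&$0.5005$&$1/2+\delta$&$1/2$, optimal\\
\bottomrule
\end{tabular}
\end{table}

In Section~\ref{sec:logit} we prove our main algorithmic result, which places no restriction on the weights or the revenues.

\begin{theorem}\label{thm:inc}
There is a randomized polynomial-time algorithm that, for every logit market, outputs assortments whose expected inclusive revenue is at least $0.505\cdot\OPT^\inc$.
\end{theorem}

In Section~\ref{sec:general} we determine the approximation threshold for general customers. Following \citet{tcl}, an instance is in the \emph{$\epsilon$-small probability regime} if each supplier accepts any single customer, shown alone, with at most $\epsilon$ times the probability of accepting someone from $\C$. For supplier-dependent revenues, they obtain a factor $1-\epsilon$ in this regime. Pairwise revenues bring the threshold down to $1/2$.

\begin{theorem}\label{thm:half}
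\textup{(a)} Under Assumption~\ref{as:general}, a randomized polynomial-time algorithm outputs assortments whose expected inclusive revenue is at least $\OPT^\ad/2$.

\textup{(b)} For every $\epsilon>0$, it is NP-hard to distinguish instances with $\OPT^\inc\ge(2-\epsilon)m$ from instances with $\OPT^\ad\le(1+\epsilon)m$. This holds under Assumption~\ref{as:general}, in the $\epsilon$-small probability regime, with MNL models on both sides, and when the only constraint is that a customer's assortment must lie inside one of a constant number of given sets. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, none of the three versions admits a $(1/2+\epsilon)$-approximation.
\end{theorem}

Part (a) is a routine extension of known arguments, and the new content is part (b). In particular, no algorithm that accesses the customers only through the oracle can prove Theorem~\ref{thm:inc}, under the same complexity assumption.

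In Section~\ref{sec:ext} we beat $1/2$ in the two other versions. The benchmark in Theorem~\ref{thm:inc} cannot simply be replaced, because $\OPT^\cust/\OPT^\inc$ can approach $2$ \citep{nst}. We therefore use a different relaxation.

\begin{theorem}\label{thm:ad}
There is a randomized polynomial-time algorithm that, for every logit market, outputs static assortments whose expected customized revenue is at least $0.5005\cdot\OPT^\ad$.
\end{theorem}

\begin{proposition}\label{prop:card}
There is an absolute constant $\delta>0$ such that Theorems~\ref{thm:inc} and~\ref{thm:ad} hold with the factor $1/2+\delta$ when each customer $i$ may be shown at most $\kappa_i\ge1$ suppliers.
\end{proposition}

The margins above $1/2$ are small, and we do not determine the threshold for logit markets. What the results establish is that this threshold is strictly larger than the threshold for general customers.

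\subsection{Related Work}

Assortment optimization under the MNL model goes back to \citet{tvr}. The two-sided model of \citet{ashlagi} was extended to general preferences by \citet{tcl}, to online arrivals by \citet{as}, and to adaptive policies by \citet{eht}. The revenue in these works does not depend on the customer. \citet{asb} consider pairwise revenues when both sides choose simultaneously.

Three papers are closest to ours. \citet{nst} obtain, in the revised version of their paper, a $1/2$-approximation for the inclusive and customized versions, and they show that their relaxation cannot give more. \citet{ae} obtain $1/2-\epsilon$ for the adaptive version through a correlation gap of two, and prove that this version is APX-hard. \citet{eh} recover $1/2$ against the adaptive optimum with a threshold policy that allows size limits on both sides. We do not treat size limits on the suppliers' side. Larger factors are known in special cases. The problem of a single supplier has an approximation scheme \citep{click}. \citet{lyft} reach $1-1/e$ in a ride-hailing model in which each driver receives one offer and the rider is assigned a uniformly random accepting driver.

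We borrow several ideas from other areas. Constraint~\eqref{R4} below is a logit analogue of an inequality used to bound optimal online matching policies \citep{tt,ppsw}. Attenuating requests until each receives the same fraction of its fractional value is the idea behind the rounding scheme of \citet{alaei}. Lemma~\ref{lem:mass} uses the differential inequality of \citet{ccpv}. Our reduction uses a product gadget in the style of \citet{feige} and \citet{klmm}.

\subsection{Warm-up Discussion: Where the Factor $1/2$ Comes From}

The following type of example limits the earlier analyses. A supplier has one \emph{heavy} customer, with revenue $1$ and a huge weight, who picks it with probability $1-\rho$. It also has many \emph{light} customers of negligible total weight. They yield an expected revenue of $1$ when the heavy customer is absent, and almost nothing when she is present. A relaxation that sees only marginal probabilities may concentrate the light customers on the event that the heavy one is absent, and so it counts $2-\rho$. With independent choices the revenue is $1$, however often the heavy customer is admitted.

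Now suppose that the supplier flips a fair coin. On one outcome it excludes the heavy customer and multiplies the light customers' choice probabilities by $1+\zeta$. On the other it admits her and multiplies them by $1-\zeta$. The light customers' average probabilities are unchanged, but the revenue becomes $1+\zeta(1-\rho)/2$.

The difficulty is that a customer may be unable to raise her probability of picking this supplier. However, if the relaxation describes a mixture of real solutions, then the light customers pick the supplier only in a $\rho$-fraction of the mixture. Their probabilities are then at most $\rho u_i$, far below the maximum. An MNL customer can raise such small probabilities at a cost of $O(\zeta\rho)$, provided that other suppliers lower their demands at the same time. A customer who must commit to one of several sets of suppliers cannot do this, and our hardness proof exploits that.

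\subsection{Our Main Algorithmic Approach}

Algorithm~\ref{alg:main} turns this discussion into a method. A \emph{plan} for a supplier is a vector $a\in[0,1]^\C$, where $a_i$ is the probability with which it would like to be picked by $i$. Each supplier prepares a \emph{crowded} plan $a^-$ and a \emph{quiet} plan $a^+$.

\begin{algorithm}[ht]
\caption{Two-state Rounding}\label{alg:main}
\begin{algorithmic}[1]
\State Solve a linear relaxation to obtain choice probabilities $z$ and match probabilities $\pi$.
\State For each supplier, choose boosts $\zeta_i\ge0$ and compute $a^-$ and $a^+$ by Algorithm~\ref{alg:plans}.
\State Draw an independent uniform sign $\xi_j\in\{-,+\}$ for each supplier $j$.
\State For each customer $i$, compute the vector $Z_i$ in~\eqref{eq:Z} from the selected plans.
\State For each customer $i$, independently sample an assortment with choice probabilities $Z_i$.
\end{algorithmic}
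\end{algorithm}

\section{Beating $1/2$ in Logit Markets}\label{sec:logit}

In this section we prove Theorem~\ref{thm:inc}. We first recall which choice probabilities an MNL customer can realize; see, e.g., \citet{topaloglu} and \citet{tcl}. A proof is in Appendix~\ref{app:relax}.

\begin{fact}\label{fact:poly}
The vectors of choice probabilities induced by random assortments of size at most $\kappa_i$ form the polytope $\P_i=\{z\in\mathbb R_+^\S:\|z\|_i\le1\}$, where
\[
\|z\|_i=\sum_jz_j+\max\Big\{\max_j\frac{z_j}{v_{i,j}},\ \frac1{\kappa_i}\sum_j\frac{z_j}{v_{i,j}}\Big\}.
\]
For any $z\in\P_i$, such an assortment can be sampled in polynomial time.
\end{fact}

Until Section~\ref{sec:card} we have $\kappa_i=m$, so the last term in the maximum is redundant.

Fix a supplier and a plan $a$. Let each customer $k$ be present independently with probability $a_k$. Let $W$ be the total weight of those present, and let $W_{-i}$ be this weight without $i$. Define
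\[
s(a)=\EE\frac1{1+W},\qquad \beta_i(a)=\EE\frac{1+w_i}{1+w_i+W_{-i}},\qquad p_i(a)=a_i\omega_i\beta_i(a).
\]
Thus $p_i(a)$ is the probability of a match with $i$, and $M(a):=\sum_ip_i(a)=1-s(a)$ is the probability of any match. Note that $s(a)\le\beta_i(a)\le1$. Also, $\beta_i$ does not depend on $a_i$ and is nonincreasing in the other coordinates. From $1/y=\int_0^\infty e^{-ty}\,dt$ we get
\begin{equation}\label{eq:laplace}
p_i(a)=w_i\int_0^\infty e^{-t(1+w_i)}\,a_i\prod_{k\ne i}\big(1-(1-e^{-tw_k})a_k\big)\,dt .
\end{equation}

\subsection{The Relaxation}

We use variables $z_{i,j}$ and $x_{i,j}$, and we write $\pi_{i,j}=\omega_{i,j}x_{i,j}$. Here $z_{i,j}$ stands for the probability that $i$ picks $j$, and $\pi_{i,j}$ for the probability that they match. For a fixed supplier, let $\Pi=\sum_i\pi_i$, let $d_{i,k}=w_i/(1+w_i+w_k)$ for $k\ne i$, and let $d_{i,i}=1$. Define
\[
\ell_i=1-\Pi+\sum_kd_{i,k}\pi_k,\qquad L(w)=1-\Pi+\sum_k\frac{w}{1+w+w_k}\pi_k,\qquad \Delta_i(q)=\frac{w_iq^2}{1+w_iq}.
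\]
We call $\ell_i$ the \emph{room} of customer $i$. It is small when the supplier is almost always matched to customers who outweigh $i$. Note that $L(w_i)\le\ell_i$.

Our relaxation maximizes $\sum_{i,j}r_{i,j}\pi_{i,j}$ subject to $z_i\in\P_i$ for each customer and the following constraints for each supplier, where $N=10^4$:
\begin{align}
0\le x_i&\le z_i&&\text{for all }i,\tag{R1}\label{R1}\\
\textstyle\sum_i\big(\pi_i-z_i\Delta_i(q)\big)^+&\le1-q&&\text{for all }q\in\{0,\tfrac1N,\tfrac2N,\dots,1\},\tag{R2}\label{R2}\\
\textstyle\sum_{i:\,w_i\le w}(2\pi_i-\omega_iz_i)^+&\le2L(w)&&\text{for all }w\in\{w_1,\dots,w_n\},\tag{R3}\label{R3}\\
x_i&\le u_i\ell_i&&\text{for all }i.\tag{R4}\label{R4}
\end{align}
With one extra variable for each positive part, this is a linear program of polynomial size. Constraint~\eqref{R2} with $q=0$ says that $\Pi\le1$. Constraint~\eqref{R4} expresses the key point of the warm-up: a customer with little room is used far below her maximum probability.

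\begin{lemma}\label{lem:relax}
The choice and match probabilities of any adaptive policy satisfy $z_i\in\P_i$ and \eqref{R1}--\eqref{R3}. Those of any inclusive solution also satisfy~\eqref{R4}.
\end{lemma}

The proof is in Appendix~\ref{app:relax}. We will use \eqref{R3} only in the following form. Let $E$ be a set of customers with $z_i<1.04x_i$ and $\ell_i\le\lambda$. Applying \eqref{R3} to the largest weight in $E$ gives
\begin{equation}\label{eq:few}
\sum_{i\in E}\pi_i\le\frac{2\lambda}{0.96}.
\end{equation}

\subsection{Two Plans for Each Supplier}

Fix a supplier, a target $\alpha\in[1/2,0.509]$ and boosts $\zeta_i\in[0,1/4]$. We say that the boosts are \emph{admissible} if $\zeta_i=0$ whenever $\ell_i>0.1$, and $\sum_i\zeta_i\pi_i\le0.027$. Customers with $\pi_i=0$ receive probability zero in both plans and are ignored in this subsection.

We need two properties of MNL choice, both proved in Appendix~\ref{app:plans}. The first says that room translates into a better chance of being selected.

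\begin{lemma}\label{lem:slope}
Every plan $a$ satisfies $\beta_i(a)\ge s(a)\big(1+\sum_kd_{i,k}\,p_k(a)\big)$ for all $i$.
\end{lemma}

The second says that the crowded plan can match the supplier with probability well above $\Pi/2$. Below, $\eta>0$ is a small constant with $1/\eta$ an integer, and $O(\cdot)$ hides only absolute constants.

\begin{lemma}\label{lem:mass}
Suppose that \eqref{R1} and \eqref{R2} hold, $\Pi\ge0.9$, and the boosts are admissible. Let $a$ be a plan in which each $i$ has either $a_i=z_i-\zeta_ix_i$ or $p_i(a)\ge(1-3\eta)\pi_i$. Then $M(a)\ge0.586\,\Pi-3\eta$.
\end{lemma}

Algorithm~\ref{alg:plans} raises coordinates until each customer reaches either a cap or a target match probability. It uses estimates $\hat p_i$ with $|\hat p_i-p_i|\le\eta\pi_i$, which can be computed in polynomial time (Appendix~\ref{app:plans}). We write $\zeta x$ for the vector $(\zeta_ix_i)_i$.

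\begin{algorithm}[ht]
\caption{Crowded and Quiet Plans}\label{alg:plans}
\begin{algorithmic}[1]
\Procedure{Fill}{$a,\bar a,(t_i)_i$}
\While{some $i$ has $a_i<\bar a_i$ and $\hat p_i(a)\le(t_i-2\eta)\pi_i$}
\State $a_i\gets\min\{\bar a_i,\ a_i+\eta x_i\}$
\EndWhile
\State \Return $a$
\EndProcedure
\If{$\Pi<0.9$} \Return $a^-=a^+=\textsc{Fill}(0,z,(\alpha)_i)$ \EndIf
\State $a^-\gets0$
\For{$t=\eta,2\eta,\dots,1$}
\State $a^-\gets\textsc{Fill}(a^-,\ z-\zeta x,\ (t)_i)$
\If{$\sum_i\hat p_i(a^-)\ge0.585\,\Pi$} leave the loop \EndIf
\EndFor
\State $a^+\gets\textsc{Fill}\big(0,\ z+\zeta x,\ ((2\alpha-\hat p_i(a^-)/\pi_i)^+)_i\big)$
\State \Return $a^-,a^+$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:plans}
Suppose that \eqref{R1} and \eqref{R2} hold, the boosts are admissible, and $z+\zeta x\in[0,1]^\C$. Then Algorithm~\ref{alg:plans} runs in polynomial time and returns plans $a^\pm\le z\pm\zeta x$. Let $\bar p_i=(p_i(a^-)+p_i(a^+))/2$. For each $i$, either $\bar p_i\ge(\alpha-O(\eta))\pi_i$, or else $a_i^\pm=z_i\pm\zeta_ix_i$ and
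\begin{equation}\label{eq:plans}
\frac{\bar p_i}{\pi_i}\ \ge\ \max\Big\{(1-\alpha)\frac{z_i}{x_i},\ \ 1-\alpha+(0.585-\alpha)\zeta_i+\frac{(1-\zeta_i)\ell_i}5\Big\}-O(\eta).
\end{equation}
\end{lemma}

\begin{proof}
A step of \textsc{Fill} increases $p_i$ by at most $\eta\pi_i$ and does not increase any other $p_k$. Hence \textsc{Fill} preserves the inequalities $p_i\le t_i\pi_i$. When it ends, each $i$ is at her cap or has $p_i\ge(t_i-3\eta)\pi_i$. We will see that $s\ge0.4$ at all times. This gives $a_i\le3x_i$, so each coordinate is raised $O(1/\eta)$ times.

If $\Pi<0.9$, then $\ell_i>0.1$ and $\zeta_i=0$ for all $i$. Moreover $s\ge1-\alpha\Pi\ge0.54$. A customer at her cap would have $p_i\ge0.54\pi_i$, so the first alternative holds for everyone. From now on assume $\Pi\ge0.9$.

Consider round $t$ of the loop. The match probability of a customer who starts the round at her cap can only fall. Any other customer starts with $p_i\ge(t-4\eta)\pi_i$ and keeps $p_i\le t\pi_i$. So $M$ grows by at most $4\eta$ in a round. By Lemma~\ref{lem:mass}, the exit test succeeds at the latest when $t=1$. Therefore $M(a^-)=0.585\,\Pi+O(\eta)$. Since $M(a^-)\le t\Pi$, the final value of $t$ is at least $0.585-O(\eta)$. The targets of the last call give $M(a^+)\le2\alpha\Pi-M(a^-)+O(\eta)$.

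In the rest of the proof we suppress errors of $O(\eta)$, or of $O(\eta)\pi_i$ in bounds on match probabilities. We have shown that
\[
s(a^-)\ge s^-:=1-0.585\,\Pi\ge0.415,\qquad s(a^+)\ge s^+:=1-(2\alpha-0.585)\Pi\ge0.567 .
\]
Note that $(s^++s^-)/2=1-\alpha\Pi$ and $(s^+-s^-)/2=(0.585-\alpha)\Pi\ge0$.

If $i$ is below her cap in $a^+$, then she met her target there, so $\bar p_i\ge\alpha\pi_i$. If she is at her cap in $a^+$ but not in $a^-$, then $\bar p_i\ge\frac12(0.567+0.585)\pi_i\ge\alpha\pi_i$. It remains to consider a customer who is at her cap in both plans. Since $\beta_i\ge s$,
\[
\bar p_i\ge\frac{\omega_i}2\big[(z_i-\zeta_ix_i)s^-+(z_i+\zeta_ix_i)s^+\big]\ge(1-\alpha)\omega_iz_i .
\]
This is the first bound in \eqref{eq:plans}. It also shows that $\bar p_k\ge(1-\alpha)\pi_k$ for \emph{every} customer $k$. Now use $z_i\ge x_i$, Lemma~\ref{lem:slope} and $\sum_kd_{i,k}\pi_k=\ell_i-(1-\Pi)$:
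\begin{align*}
\frac{\bar p_i}{\pi_i}&\ge\frac{(1-\zeta_i)\beta_i(a^-)+(1+\zeta_i)\beta_i(a^+)}2\\
&\ge1-\alpha\Pi+(0.585-\alpha)\Pi\zeta_i+(1-\zeta_i)\,s^-\sum_kd_{i,k}\bar p_k\\
&\ge1-\alpha\Pi+(0.585-\alpha)\Pi\zeta_i+\frac{1-\zeta_i}5\big(\ell_i-(1-\Pi)\big).
\end{align*}
The last step uses $s^-(1-\alpha)\ge0.415\cdot0.491>1/5$. The final expression equals the second bound in \eqref{eq:plans} plus $(1-\Pi)\big(\alpha-(0.585-\alpha)\zeta_i-(1-\zeta_i)/5\big)$, and this extra term is nonnegative.
\end{proof}

\subsection{Reconciling the Plans on the Customers' Side}

The suppliers choose their states independently, so their plans may together ask too much of a customer. Scaling her probabilities down whenever this happens would lose an amount proportional to the standard deviation of the total demand. We avoid this loss by also scaling them up when the demand is low.

Identify the signs with $\pm1$, and define
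\[
b_{i,j}=\zeta_{i,j}x_{i,j},\qquad f_{i,j}=\frac{b_{i,j}}{z_{i,j}(1-z_{i,j})},\qquad F_i=\sum_jz_{i,j}f_{i,j}\xi_j .
\]
For a parameter $\gamma>0$, let
\begin{equation}\label{eq:Z}
\hat Z_{i,j}=z_{i,j}\,(1+f_{i,j}\xi_j-F_i),\qquad Z_{i,j}=\frac1{1+\gamma}\cdot\frac{a_{i,j}^{\xi_j}}{z_{i,j}+\xi_jb_{i,j}}\cdot\hat Z_{i,j}.
\end{equation}
If $z_{i,j}=0$, we set $f_{i,j}=Z_{i,j}=0$. The factor $1-z_{i,j}$ is chosen so that $\EE[\hat Z_{i,j}\mid\xi_j]=z_{i,j}+\xi_jb_{i,j}$.

This correction correlates the customers of a supplier. We control the correlation with the inequality of \citet{harris}: nonnegative nondecreasing functions $g_1,\dots,g_k$ of independent random variables satisfy $\EE\prod_hg_h\ge\prod_h\EE g_h$.

\begin{lemma}\label{lem:cust}
Suppose that $z_i\in\P_i$, $0\le a^\pm_{i,j}\le z_{i,j}\pm b_{i,j}$, $f_{i,j}\le1/4$ and $z_{i,j}f_{i,j}\le\gamma\min\{v_{i,j},2\}$ for all $i,j$. Then $Z_i\in\P_i$ for every outcome of the signs. Moreover, for all $i,j$ and all $c\in[0,1]^\C$,
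\begin{equation}\label{eq:cust}
\EE\Big[Z_{i,j}\prod_{h\ne i}(1-c_hZ_{h,j})\ \Big|\ \xi_j\Big]\ \ge\ \frac1{1+\gamma}\,a_{i,j}^{\xi_j}\prod_{h\ne i}\big(1-c_ha_{h,j}^{\xi_j}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $y=1-\sum_jz_{i,j}$, so that $z_{i,j}\le v_{i,j}y$ for all $j$. Since $|F_i|\le1/4$, the vector $\hat Z_i$ is nonnegative. We have
\[
\sum_j\hat Z_{i,j}=(1-y)(1-F_i)+F_i=1-y(1-F_i),\qquad \frac{\hat Z_{i,j}}{v_{i,j}}\le y(1-F_i)+\gamma .
\]
Hence $\|\hat Z_i\|_i\le1+\gamma$. As $Z_i\le\hat Z_i/(1+\gamma)$, we get $Z_i\in\P_i$.

Now fix $j$, condition on $\xi_j$, and write $a_h=a_{h,j}^{\xi_j}$. Then $Z_{h,j}=a_h\lambda_h/(1+\gamma)$, where
\[
\lambda_h=1-\sum_{k\ne j}\theta_{h,k}\xi_k,\qquad \theta_{h,k}=\frac{z_{h,k}f_{h,k}}{1+(1-z_{h,j})f_{h,j}\xi_j}.
\]
The denominator is at least $3/4$. So $0\le\theta_{h,k}\le8\gamma/3$, and $\Theta:=\sum_{k\ne j}\theta_{i,k}\le1/3$.

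We may write $\lambda_i$ as a convex combination of the functions $1-\Theta\xi_k$ with $k\ne j$. (If $\Theta=0$, it is the constant $1$.) Each of these functions is a probability density with respect to the uniform distribution on the signs. Under the density $1-\Theta\xi_k$, the signs are still independent, $\xi_k$ has mean $-\Theta$, and the other signs have mean zero. Thus $\lambda_h$ has mean $1+\Theta\theta_{h,k}\le1+\gamma$, and $Z_{h,j}$ has mean at most $a_h$.

Each factor $1-c_hZ_{h,j}$ is nonnegative and nondecreasing in the signs. By Harris' inequality, the product of these factors over $h\ne i$ has mean at least $\prod_{h\ne i}(1-c_ha_h)$ under each of the densities. Averaging over the convex combination and multiplying by $a_i/(1+\gamma)$ gives \eqref{eq:cust}.
\end{proof}

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:inc}]
We run Algorithm~\ref{alg:main} with the relaxation \eqref{R1}--\eqref{R4}, $\alpha=0.509$ and $\gamma=1/160$. For each supplier we set
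\[
\zeta_i=\tfrac14(1-10\ell_i)^+\ \text{ if }z_i<1.04x_i,\qquad \zeta_i=0\ \text{ otherwise}.
\]
These boosts are admissible, because \eqref{eq:few} gives
\[
\sum_i\zeta_i\pi_i=\frac52\int_0^{0.1}\sum_{i:\ z_i<1.04x_i,\ \ell_i\le\lambda}\pi_i\ d\lambda\le\frac52\int_0^{0.1}\frac{2\lambda}{0.96}\,d\lambda<0.027 .
\]

We next check the hypotheses of Lemma~\ref{lem:cust}. If $\zeta_i>0$, then $\ell_i<0.1$, and \eqref{R4} gives $z_i\le1.04u_i\ell_i$. In particular $z_i+\zeta_ix_i\le1$. Since $\zeta_i\ell_i\le1/160$, we obtain
\[
f_i\le\frac{\zeta_i}{1-1.04\ell_i}\le\frac14,\qquad z_if_i=\frac{\zeta_ix_i}{1-z_i}\le\frac{\gamma u_i}{1-0.104u_i}\le\gamma\min\{v_{i,j},2\}.
\]

We claim that $\bar p_i\ge(\alpha-O(\eta))\pi_i$ for every $i$. By Lemma~\ref{lem:plans}, it suffices to show that the maximum in \eqref{eq:plans} is at least $\alpha$. There are three cases.
\begin{itemize}
\item If $z_i\ge1.04x_i$, the first term is at least $0.491\cdot1.04>\alpha$.
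\item If $\ell_i\ge0.1$, the second term is at least $0.491+0.02>\alpha$.
\item Otherwise let $y=10\ell_i$. The second term equals $0.491+0.019-0.004y+0.005y^2$. Its minimum, at $y=0.4$, is $0.5092>\alpha$.
\end{itemize}

Given the signs, the customers choose independently, and $i$ picks $j$ with probability $Z_{i,j}$. By \eqref{eq:laplace} and \eqref{eq:cust}, the pair $(i,j)$ is matched with probability at least
\[
\frac{\bar p_{i,j}}{1+\gamma}\ge\Big(0.509\cdot\frac{160}{161}-O(\eta)\Big)\pi_{i,j}\ge0.505\,\pi_{i,j}
\]
when $\eta$ is a small enough constant. Multiplying by $r_{i,j}$, summing, and applying Lemma~\ref{lem:relax} completes the proof.
\end{proof}

\begin{observation}
The guarantee holds for each pair separately, and the rounding never looks at the revenues. It therefore also applies when the platform adds lower bounds on match probabilities to the relaxation: each bound is met up to the factor $0.505$.
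\end{observation}

\section{The Optimal Guarantee for General Customers}\label{sec:general}

\subsection{A $1/2$-Approximation}

The following is the threshold argument of \citet{nst} and \citet{eh}, with the MNL polytope replaced by the oracle.

\begin{proof}[Proof of Theorem~\ref{thm:half}(a)]
Let $\mathcal Q_i$ be the set of nonnegative vectors that are dominated by a convex combination of the vectors $\phi_i(\cdot,S)$, $S\in\I_i$. Maximize $\sum_{i,j}r_{i,j}\pi_{i,j}$ subject to $z_i\in\mathcal Q_i$, $0\le\pi_{i,j}\le\omega_{i,j}z_{i,j}$ and $\sum_i\pi_{i,j}\le1$. The probabilities of any adaptive policy are feasible, so the optimum is at least $\OPT^\ad$.

The oracle optimizes linear functions over $\mathcal Q_i$. By the equivalence of optimization and separation \citep{gls}, we can solve the program in polynomial time. We can also find, for each $i$, a distribution on $\I_i$ whose choice probabilities dominate $z_i$.

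For each supplier, let $\theta_j$ solve $\theta_j=\sum_i\omega_{i,j}z_{i,j}(r_{i,j}-\theta_j)^+$. Then $\sum_ir_{i,j}\pi_{i,j}\le2\theta_j$. Sample an assortment for each $i$ and delete from it the suppliers $j$ with $r_{i,j}<\theta_j$. By Assumption~\ref{as:general}, the result is feasible and the choice probabilities of the remaining suppliers do not fall. So supplier $j$ faces a plan $a$ with $a_i\ge z_i$ if $r_i\ge\theta_j$, and $a_i=0$ otherwise. Its revenue is
\[
\theta_jM(a)+\sum_ip_i(a)(r_i-\theta_j)\ge\theta_j(1-s(a))+s(a)\sum_i\omega_iz_i(r_i-\theta_j)^+=\theta_j.\qedhere
\]
\end{proof}

\subsection{Hardness}

An instance of \emph{label cover} consists of a bipartite graph $(G,H,E)$ in which every $h\in H$ has the same degree $k$, two alphabets $\Sigma$ and $\Gamma$, and a map $\psi_{g,h}:\Sigma\to\Gamma$ for each edge. A labeling $l$ satisfies the edge $gh$ if $\psi_{g,h}(l(g))=l(h)$. We use the following standard result \citep{almss,raz}. For every $\delta>0$, there are alphabets of constant size for which it is NP-hard to distinguish instances where some labeling satisfies all edges from instances where no labeling satisfies more than a $\delta$-fraction.

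\begin{proof}[Proof of Theorem~\ref{thm:half}(b)]
Fix a large integer $Q$ and a small rational $\eta>0$, and let $\delta=\eta^2/Q$. The suppliers are the pairs $(h,t)$ with $h\in H$ and $t\in\{1,\dots,Q\}^\Gamma$, so $m=|H|Q^{|\Gamma|}$. There are two kinds of customers, and all weights not specified below are zero.

\emph{Local customers.} Each supplier has $K$ customers of its own, who give it weight $1$ and are unconstrained. The supplier gives each of them weight $K^{-1/2}$, and their revenue is $1$. The constant $K\ge\eta^{-2}$ is a perfect square. It is large enough that the supplier, if offered to these customers and to nobody else, is matched with probability at least $1-\eta$.

\emph{Label customers.} Let $\nu=\eta/m$, $J=\lceil Q/(\nu\eta^2)\rceil$ and $\sigma=Q/(kJ\nu)\le\eta^2$. Each $g\in G$ has $J$ copies, who give weight $\nu$ to every supplier. The assortment of a copy must be contained in one of the sets
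\[
S_{g,l}=\{(h,t):\ gh\in E,\ t_{\psi_{g,h}(l)}=1\},\qquad l\in\Sigma .
\]
Supplier $(h,t)$ gives weight $\eta/(kJ)$ to each of the $kJ$ copies of neighbors of $h$. Their revenue is $\sigma kJ/\eta$, so that weight times revenue equals $\sigma$.

The instance has polynomial size. The oracle solves one unconstrained MNL problem for each label \citep{tvr}, so Assumption~\ref{as:general} holds. Suppliers' weights are at most $\eta$, and each supplier accepts someone from $\C$ with probability at least $1/2$. The instance is therefore in the $2\eta$-small probability regime.

Let $B$ be $\sigma$ times the number of label customers in the backlog of a supplier. Suppose that the displayed local customers have total weight $A$. Whatever else is displayed, the supplier's conditional expected revenue is at most
\begin{equation}\label{eq:maxB}
\frac{A+B}{1+A}\le\max\{1,B\}.
\end{equation}
If the backlog has no local customer and is fully displayed, this revenue is at least $B/(1+\eta)$.

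\emph{Completeness.} Let $l$ satisfy all edges. Show $S_{g,l(g)}$ to every copy of $g$. A supplier $(h,t)$ with $t_{l(h)}=1$ is then offered to $kJ$ label customers, each of whom picks it with probability at least $\nu/(1+\eta)$. We do not offer it to its local customers, and it earns at least $Q/(1+\eta)^2$. These suppliers are a $1/Q$-fraction of all suppliers. Every other supplier is offered to no label customer. We offer it to its local customers, and it earns at least $1-\eta$. Hence $\OPT^\inc\ge(1-2\eta)(2-1/Q)m$.

\emph{Soundness.} Suppose that no labeling satisfies more than a $\delta$-fraction of the edges, and run any adaptive policy. Assign to each copy of $g$ a label $l$ such that $S_{g,l}$ contains her assortment. Project the labels of the $kJ$ copies adjacent to $h$ through the maps $\psi_{g,h}$, and let $\mu_h$ be the resulting empirical distribution on $\Gamma$.

Consider any realization of these labels. Label each $g$ as a random copy of $g$, and label each $h$ by an independent sample from $\mu_h$. The expected fraction of satisfied edges is the average of $\|\mu_h\|_2^2$ over $h$, so this average is at most $\delta$. Define
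\[
b(h,t)=Q\sum_{e\in\Gamma}\mu_h(e)\,\one\{t_e=1\}.
\]
For uniform $t$, this quantity has mean $1$ and variance at most $Q\|\mu_h\|_2^2$. In every realization, therefore, $b$ averages to $1$ over the suppliers, and $|b-1|$ averages to at most $\sqrt{Q\delta}=\eta$.

Fix a supplier. For each label customer, take the conditional probability that she picks this supplier, given the history and her assortment. Let $\tilde B$ be $\sigma$ times the sum of these probabilities. Each of them is at most $\nu$, and it is zero unless the set $S_{g,l}$ of her label contains the supplier. So $\tilde B\le b$. The difference $B-\tilde B$ is a sum of martingale differences, which gives $\EE(B-\tilde B)^2\le\sigma\,\EE\tilde B\le\eta^2\,\EE b$. By the Cauchy--Schwarz inequality, $\EE|B-\tilde B|$ averages to at most $\eta$ over the suppliers. Finally, $\max\{1,B\}\le1+|b-1|+|B-\tilde B|$, so \eqref{eq:maxB} yields $\OPT^\ad\le(1+2\eta)m$.

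Choosing $Q$ and $\eta$ in terms of $\epsilon$ proves the gap. All revenues are polynomially bounded, so the expected revenue of a polynomial-time algorithm can be estimated by simulation. A $(1/2+\epsilon)$-approximation for any of the three versions would thus place NP in BPP.
\end{proof}

\section{Extensions and Further Discussion}\label{sec:ext}

\subsection{Customized and Adaptive Policies}\label{sec:ad}

Constraint~\eqref{R4} fails once the platform can hide requests, because it may clear the display whenever a particular customer appears. It can do this for only a few customers, since the customers' choices are random. This leads to the following replacement:
\begin{equation}
\sum_{i:\,w_i\le w}\Big(x_i-u_iL(w)-\frac{z_i}4\Big)^+\le2L(w)\qquad\text{for all }w\in\{w_1,\dots,w_n\}.\tag{R5}\label{R5}
\end{equation}

\begin{lemma}\label{lem:R5}
The choice and match probabilities of any adaptive policy satisfy~\eqref{R5}.
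\end{lemma}

The proof, a martingale argument, is in Appendix~\ref{app:relax}.

\begin{proof}[Proof of Theorem~\ref{thm:ad}]
We run Algorithm~\ref{alg:main} with \eqref{R5} in place of \eqref{R4}. For a parameter $\rho\in(0,0.01]$, let $\alpha=1/2+\rho/10$ and $\gamma=7.2\rho^2$.

Fix a supplier. Call $i$ \emph{critical} if $z_i<(1+\rho)x_i$ and $\ell_i<\rho$. Call a critical customer \emph{exceptional} if $x_i>3\rho u_i$. Let $X$ be the set of exceptional customers, and apply \eqref{R5} to the largest weight in $X$. Since $L(w)<\rho$, each $i\in X$ contributes at least $(1-\frac13-\frac{1.01}4)x_i>0.41x_i$ to the left-hand side. Therefore
\begin{equation}\label{eq:X}
\sum_{i\in X}z_i\le1.01\cdot\frac{2\rho}{0.41}\le5\rho .
\end{equation}

Set $\zeta_i=2.4\rho$ for the critical customers outside $X$, and $\zeta_i=0$ for all others. These boosts are admissible, since $\sum_i\zeta_i\pi_i\le0.024$. If $\zeta_i>0$, then $b_i\le\gamma u_i$ and $z_i\le0.031u_i$. Hence $f_i\le1/4$ and $z_if_i\le\gamma\min\{v_{i,j},2\}$, so Lemma~\ref{lem:cust} applies.

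We again suppress errors of $O(\eta)\pi_i$. For $i\notin X$, the maximum in \eqref{eq:plans} is at least $\alpha$. Indeed, one of the following three inequalities applies:
\[
(1-\alpha)(1+\rho)\ge\alpha,\qquad 1-\alpha+\rho/5\ge\alpha,\qquad 1-\alpha+0.084\cdot2.4\rho\ge\alpha .
\]
So every customer has $\bar p_i\ge\alpha\pi_i$, except possibly some $i\in X$. For those, Lemma~\ref{lem:plans} gives $a_i^-=a_i^+=z_i$ and $\bar p_i\ge(1-\alpha)\pi_i$.

We now specify the display. With probability $1-\rho/2$, the supplier sees its entire backlog. With probability $\rho/2$, we use a \emph{priority rule}: if the backlog meets $X$, only its members in $X$ are shown, and otherwise all of it is shown. Under this rule and a plan $a$, a customer $i\notin X$ is matched with the probability \eqref{eq:laplace}, with the coefficient $1-e^{-tw_k}$ replaced by $1$ for $k\in X$. A customer $i\in X$ is matched with probability at least $\omega_ia_i\prod_{k\in X\setminus\{i\}}(1-a_k)$. Both expressions are nonnegative combinations of the products in \eqref{eq:cust}. We may therefore evaluate them at the plans $a^\pm$ and lose only a factor $1+\gamma$.

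By \eqref{eq:X}, at these plans the priority rule gives every customer at least $(1-5\rho)\bar p_i$. It gives at least $(1-5\rho)\pi_i$ to each $i\in X$ with $a_i^\pm=z_i$. Mixing the two display rules, each customer obtains at least $\pi_i$ times
\[
\min\Big\{\alpha\big(1-\tfrac52\rho^2\big),\ \big(1-\tfrac\rho2\big)(1-\alpha)+\tfrac\rho2(1-5\rho)\Big\}=\alpha\big(1-\tfrac52\rho^2\big).
\]
The equality holds because the second term is at least $1-\alpha+0.225\rho\ge\alpha$.

For $\rho=0.01$, each pair is thus matched with probability at least $\big(0.501\cdot0.99975/1.00072-O(\eta)\big)\pi_{i,j}$. The constant exceeds $0.50051$, so a small enough $\eta$ gives $0.5005\,\pi_{i,j}$. Lemmas~\ref{lem:relax} and~\ref{lem:R5} complete the proof.
\end{proof}

\subsection{Limits on the Size of Assortments}\label{sec:card}

A size limit adds a second capacity to each customer, and the correction \eqref{eq:Z} balances only one. We fall back on plain scaling, which suffices when $\rho$ is small.

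\begin{proof}[Proof of Proposition~\ref{prop:card}]
Use the polytopes $\P_i$ with the given limits. Lemmas~\ref{lem:relax} and~\ref{lem:R5} remain valid. Choose the boosts, plans and display as in Section~\ref{sec:ad}. For the inclusive version we keep \eqref{R4} instead of \eqref{R5}. It implies $X=\emptyset$, so the entire backlog is always shown.

Replace \eqref{eq:Z} by $Z_{i,j}=a_{i,j}^{\xi_j}/\max\{1,N_i\}$, where $N_i=\|(z_{i,j}+\xi_jb_{i,j})_j\|_i$. Then $Z_i\in\P_i$ and $Z_{i,j}\le a_{i,j}^{\xi_j}$. So \eqref{eq:cust} holds with $\EE[1/\max\{1,N_i\}\mid\xi_j]$ in place of $1/(1+\gamma)$.

Since $b_{i,k}\le\gamma u_{i,k}\le\gamma\min\{1,v_{i,k}\}$, we have
\[
N_i\le1+\gamma+\Big|\sum_kb_{i,k}\xi_k\Big|+\Big|\sum_k\frac{b_{i,k}}{\kappa_iv_{i,k}}\xi_k\Big|.
\]
In each of the two sums, the coefficients are at most $\gamma$ and add up to at most $2.4\rho$. Given $\xi_j$, each absolute value therefore has mean at most $\gamma+\sqrt{2.4\rho\gamma}=O(\rho^{3/2})$. By Jensen's inequality, each pair is matched with probability at least $\big(1/2+\rho/10-O(\rho^{3/2})-O(\eta)\big)\pi_{i,j}$. It remains to take $\rho$, and then $\eta$, to be small enough constants.
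\end{proof}

\section{Conclusion}

With pairwise revenues and MNL suppliers, $1/2$ is the exact approximation threshold for the general constrained problem, in all three of its versions. In logit markets the threshold is strictly higher. The difference lies on the customers' side: a logit customer can absorb small independent changes in the suppliers' demands, while a customer restricted to one of several sets of suppliers cannot.

Three questions remain open: (i) determine the threshold for logit markets, and in particular whether $1-1/e$ is attainable; (ii) beat $1/2$ when suppliers also have display limits; and (iii) decide on which side of the divide other customer models fall, such as Markov chain choice or MNL choice under matroid constraints.

\appendix
\section{Missing Proofs for the Relaxations}\label{app:relax}

\begin{proof}[Proof of Fact~\ref{fact:poly}]
The choice vector of each assortment of size at most $\kappa_i$ lies in the convex set $\P_i$. Conversely, take $z\in\P_i$ and let $y=1-\sum_jz_j>0$. The vector with entries $z_j/(v_{i,j}y)$ lies in $[0,1]^\S$, and its entries sum to at most $\kappa_i$. It can therefore be written, in polynomial time, as a convex combination $\sum_S\lambda_S\one_S$ of sets of size at most $\kappa_i$. Show $S$ with probability $\lambda_Sy(1+\sum_{j\in S}v_{i,j})$. These probabilities sum to $y+\sum_jz_j=1$, and $j$ is picked with probability $\sum_{S\ni j}\lambda_Syv_{i,j}=z_j$.
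\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:relax}]
Each customer sees one random assortment, so $z_i\in\P_i$. Fix a supplier. Let $T$ be the random set shown to it, $W$ the weight of $T$, and $D=1+W$. Then
\[
\PP(i\in T)\le z_i,\qquad \pi_i=\EE\big[\one\{i\in T\}\,w_i/D\big].
\]
Constraint~\eqref{R1} follows because $D\ge1+w_i$ when $i\in T$. To bound a sum of positive parts, it suffices to bound the plain sum over every subset $U$ of its indices.

\emph{Constraint~\eqref{R2}.} The case $q=0$ is clear. Otherwise let $h(y)=y/(1+y)$ and $W_0=1/q-1$. Then $h(W_0)=1-q$ and $\Delta_i(q)=h(W_0+w_i)-h(W_0)$. Since $h$ is increasing and concave,
\[
\sum_{i\in U\cap T}\frac{w_i}D\le h\Big(W_0+\sum_{i\in U\cap T}w_i\Big)\le1-q+\sum_{i\in U\cap T}\Delta_i(q).
\]
Taking expectations gives \eqref{R2}.

\emph{Constraint~\eqref{R3}.} Let $Y=(1+w)/(1+w+W)$. Since $W\ge w_k$ for $k\in T$,
\[
1-Y=\sum_{k\in T}\frac{w_k}D\cdot\frac{1+W}{1+w+W}\ge\sum_{k\in T}\frac{w_k}D\cdot\frac{1+w_k}{1+w+w_k}.
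\]
Taking expectations gives
\begin{equation}\label{eq:Y}
\EE Y\le L(w).
\end{equation}
Let $U\subseteq\{i:w_i\le w\}$, $c=\min\{1+w,D\}$ and $y=D/c\ge1$. Each $i\in U\cap T$ has $1+w_i\le c$. Hence
\[
\sum_{i\in U\cap T}\Big(\frac{2w_i}D-\omega_i\Big)\le W\Big(\frac2D-\frac1c\Big)^+\le(2-y)^+\le\frac2{1+y}=\frac{2c}{c+D}\le2Y .
\]
Taking expectations and using \eqref{eq:Y} gives \eqref{R3}.

\emph{Constraint~\eqref{R4}.} In an inclusive solution the supplier faces the plan $z$, so $x_i=z_i\beta_i(z)\le u_i\beta_i(z)$. Moreover,
\[
1-\beta_i(z)=\sum_{k\ne i}\EE\frac{\one\{k\in T\}w_k}{1+w_i+W_{-i}}\ge\sum_{k\ne i}(1-d_{i,k})\,\EE\frac{\one\{k\in T\}w_k}{1+W_{-i}}\ge\sum_{k\ne i}(1-d_{i,k})\pi_k=1-\ell_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:R5}]
We keep the notation of the previous proof. Let $U\subseteq\{i:w_i\le w\}$ and $i\in U\cap T$. Expanding $(w-w_i)(W-w_i)\ge0$ gives $(1+w_i)(1+w+W-w_i)\le(1+w)D$. Dividing by $D(1+w+W)$, we get
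\[
\frac{1+w_i}D\le Y+\frac{w_i}D\cdot\frac{1+w_i}{1+w+W}\le Y+\frac{w_i}DY .
\]
Since $x_i=\EE[\one\{i\in T\}(1+w_i)/D]$, summing yields $\sum_{i\in U}x_i\le\EE[(|U\cap T|+1)Y]$.

Let $I_i$ indicate that $i$ picks this supplier. Let $P_i\le u_i$ be the conditional probability of this event, given the history and her assortment. Then $V=\sum_{i\in U}(I_i-P_i)$ is a sum of martingale differences in the order of service, so $\EE V^2\le\sum_{i\in U}z_i$. We have $|U\cap T|\le\sum_{i\in U}u_i+V$. Also $VY\le V^2/4+Y^2\le V^2/4+Y$. Together with \eqref{eq:Y}, this gives
\[
\sum_{i\in U}x_i\le\Big(2+\sum_{i\in U}u_i\Big)L(w)+\frac14\sum_{i\in U}z_i.\qedhere
\]
\end{proof}

\section{Missing Proofs for the Suppliers' Plans}\label{app:plans}

We use the one-variable case of Harris' inequality: two functions of one random variable that are both nondecreasing, or both nonincreasing, have nonnegative covariance.

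\begin{proof}[Proof of Lemma~\ref{lem:slope}]
Let $W'=W_{-i}$ and $s'=\EE[1/(1+W')]\ge s$. For $k\ne i$, let $W''$ be the weight of the present customers other than $i$ and $k$. Then
\[
\beta_i-s'=\EE\frac{w_iW'}{(1+W')(1+w_i+W')}=\sum_{k\ne i}a_k\,\EE\Big[\frac{w_k}{1+w_k+W''}\cdot\frac{w_i}{1+w_i+w_k+W''}\Big].
\]
Let $Y_k=(1+w_k)/(1+w_k+W'')$. The first factor equals $\omega_kY_k$, and the second is at least $d_{i,k}Y_k$. Since $\EE Y_k^2\ge(\EE Y_k)^2\ge\beta_k^2\ge\beta_ks$, the $k$-th term is at least $d_{i,k}p_ks$. Finally, by the covariance inequality,
\[
s'-s=a_i\,\EE\Big[\frac{w_i}{1+w_i+W'}\cdot\frac1{1+W'}\Big]\ge p_is'\ge d_{i,i}p_is .
\]
Adding the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
Let $U=\{i:a_i=z_i-\zeta_ix_i\}$ and $\pi'_i=(1-\zeta_i)\pi_i$. Let $\Pi'=\sum_i\pi_i'$, so that $0.97\,\Pi\le\Pi'\le1$. Define $\theta\in[0,1]$ by $\sum_{i\in U}\pi'_i=\theta\Pi'$.

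For $i\in U$ we have $a_i\ge(1-\zeta_i)z_i$. So \eqref{R2} gives $\sum_{i\in U}a_i\Delta_i(q)\ge\theta\Pi'-(1-q)$ at each grid point $q$. Since $\Delta_i$ is increasing, rounding $q$ down shows that
\begin{equation}\label{eq:grid}
\sum_{i\in U}a_i\Delta_i(q)\ge\theta\Pi'-(1-q)-\frac1N\qquad\text{for all }q\in[0,1].
\end{equation}
Let $g(\tau)$ be the match probability under the plan that equals $\tau a_i$ on $U$ and zero elsewhere. Taking expectations under this plan and applying \eqref{eq:grid} with $q=1/(1+W)$,
\[
g'(\tau)=\sum_{i\in U}a_i\,\EE\Delta_i\Big(\frac1{1+W_{-i}}\Big)\ge\EE\sum_{i\in U}a_i\Delta_i\Big(\frac1{1+W}\Big)\ge\theta\Pi'-g(\tau)-\frac1N .
\]
As $g(0)=0$, it follows that $g(1)\ge c\,\theta\Pi'-1/N$, where $c=1-1/e$.

Now return to the plan $a$. Split the total weight into independent parts $W_U$ and $W_0$, coming from $U$ and from its complement. For fixed $W_0$, both $W_U/(1+W_U)$ and $(1+W_U)/(1+W_0+W_U)$ are nondecreasing in $W_U$. Hence
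\[
\sum_{i\in U}p_i(a)=\EE\Big[\frac{W_U}{1+W_U}\cdot\frac{1+W_U}{1+W_0+W_U}\Big]\ge g(1)\,(1-A),\qquad\text{where } A=\sum_{i\notin U}p_i(a).
\]
Thus $M(a)\ge A+(1-A)g(1)$. This bound is nondecreasing in $A$, and $A\ge(1-\theta)\Pi'-3\eta$ by hypothesis. Using $1-(1-\theta)\Pi'\ge\theta$, we obtain
\[
M(a)\ge\Pi'\,(1-\theta+c\theta^2)-\frac1N-3\eta\ge\Big(1-\frac1{4c}\Big)\Pi'-\frac1N-3\eta .
\]
Finally, $1-1/(4c)>0.6045$, and $0.6045\cdot0.97\,\Pi-10^{-4}\ge0.586\,\Pi$ when $\Pi\ge0.9$.
\end{proof}

\paragraph{Computing the Estimates.} To approximate $\beta_i(a)$, add the other customers one at a time and maintain the distribution of their total weight. After each addition, round every positive value down to a power of $1+\eta/(4n)$. The support has size polynomial in the input length and $1/\eta$. The rounded sum is always within a factor $e^{\eta/4}$ of $W_{-i}$, so we obtain $\beta_i(a)$, and hence $p_i(a)$, within the same factor. Every plan met by Algorithm~\ref{alg:plans} has $p_i\le2\pi_i$, so the error is at most $\eta\pi_i$.

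\end{document}
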